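\documentclass[11pt]{article}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{tikz}

\title{Simple 3-connected crossing-critical graphs\\ with large degrees or large bandwidth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\def\crn{\text{\rm cr}}
\newcommand{\DEF}[1]{{\em #1\/}}

\begin{document}

\maketitle

\begin{abstract}
Richter conjectured that $k$-crossing-critical graphs have bounded maximum degree,
and Richter and Salazar that they have bounded bandwidth. We determine for which
$k$ each conjecture holds among simple 3-connected graphs. For every $k\ge 13$ such
graphs can have arbitrarily many vertices of arbitrarily large degree, which answers
a question of Hlin\v{e}n\'y and Korbela. For every $k\ge 3$ they can have maximum
degree 6 and arbitrarily large bandwidth. Both ranges of $k$ are best possible.
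We also show that 4-connected $k$-crossing-critical graphs have bounded maximum
degree for $k\le 25$.
\end{abstract}

Let $\crn(G)$ denote the crossing number of a graph $G$. We call $G$
\DEF{$k$-crossing-critical}, or \DEF{$k$-critical}, when $\crn(G)\ge k$ and
$\crn(H)<k$ for all proper subgraphs $H$ of $G$. Hlin\v{e}n\'y \cite{Hl} bounded the
path-width of these graphs by a function of $k$. Two further restrictions were
expected to hold (see \cite{Bled,DM}).

\begin{conjecture}[Richter]\label{conj:1}
For each fixed $k$, the $k$-critical graphs have bounded maximum degree.
\end{conjecture}

\begin{conjecture}[Richter and Salazar]\label{conj:2}
For each fixed $k$, the $k$-critical graphs have bounded bandwidth.
\end{conjecture}

Dvo\v{r}\'ak and Mohar \cite{DM} refuted both conjectures for $k\ge171$. Later Bokal,
Dvo\v{r}\'ak, Hlin\v{e}n\'y, Lea\~nos, Mohar and Wiedera \cite{BDHLMW} proved
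Conjecture~\ref{conj:1} for $k\le12$, and for each $k\ge13$ they found $k$-critical
graphs with arbitrarily many vertices of arbitrarily large degree. Hlin\v{e}n\'y and
Korbela \cite{HK} gave a computer-free proof for this construction and extended it
to prescribed degrees. The examples in \cite{BDHLMW,HK} have many parallel edges, and
subdividing these edges destroys 3-connectivity. It was left open in \cite{HK}
whether such graphs can be both simple and 3-connected.

Conjecture~\ref{conj:2} is of interest only under some assumption of this kind. A
connected graph on $n$ vertices has bandwidth at least $n-1$ divided by its diameter.
So, if we take a large 2-critical graph of minimum degree 3 and subdivide many times
each edge outside a spanning tree, the bandwidth becomes large. For 3-connected
graphs, the examples above refute the conjecture when $k\ge13$. We know of no earlier
result for $3\le k\le12$, or for graphs of bounded degree.

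Here we settle both conjectures for simple 3-connected graphs and all $k$.
Conjecture~\ref{conj:1} fails for every $k\ge13$, and any finite list of degrees
greater than 16 can be prescribed (Theorem~\ref{thm:main}). Conjecture~\ref{conj:2}
fails for every $k\ge3$, even with maximum degree 6, and holds for $k\le 2$
(Theorem~\ref{thm:band}). Finally, Conjecture~\ref{conj:1} holds for 4-connected
graphs when $k\le25$ (Theorem~\ref{thm:four}), so the connectivity in
Theorem~\ref{thm:main} cannot be raised either.

As in \cite{DM}, we exhibit a graph with many critical edges and pass to a critical
subgraph. The new point is to make the part of the graph that we do not control
subcubic, in such a way that every critical subgraph is a subdivision of a simple
3-connected graph. We arrange the remaining parts along a twisted cycle, as is usual
for tiles \cite{Ko,PR}. These parts are adapted from the wedges of \cite{BDHLMW} and
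from the strip of Kochol \cite{Ko}.

\medskip

Graphs may have parallel edges unless they are called simple. We allow some vertices
to be \DEF{rigid}, which means that a cyclic order of their incident edges is
prescribed. A drawing is \DEF{admissible} if this order appears around each rigid
vertex either clockwise or anti-clockwise. The \DEF{sign} of the vertex is positive
in the first case and negative in the second. When an edge is deleted, the orders are
restricted to the remaining edges. Our lower bounds rest on the following consequence
of the Jordan curve theorem.

\begin{itemize}
\item[$(\Theta)$] If three internally disjoint paths join two vertices and have the
same clockwise order at both of them, then two of the paths cross.
\end{itemize}

Rigid vertices can be simulated by subcubic graphs, an idea of Pelsmajer, Schaefer and
\v{S}tefankovi\v{c} \cite{PSS}. Fix $k$, and consider a rigid vertex with edges
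$e_1,\dots,e_s$ in the prescribed order. Its \DEF{wall} consists of disjoint cycles
$A_j=u_{1j}u'_{1j}u_{2j}u'_{2j}\dots u_{sj}u'_{sj}$ for $1\le j\le2k$, and the edges
$u'_{ij}u_{i,j+1}$ for $j<2k$. We obtain $\tilde G$ from $G$ by replacing every rigid
vertex with its wall and attaching $e_i$ to $u_{i1}$. All vertices of the walls have
degree at most 3 in $\tilde G$.

\begin{lemma}\label{lem:wall}
An admissible drawing of $G$ or $G-e$ gives a drawing of $\tilde G$ or $\tilde G-e$
with the same crossings. If every admissible drawing of $G$ has at least $k$
crossings, then $\crn(\tilde G)\ge k$.
\end{lemma}

\begin{proof}
For the first claim, draw each wall in a small disc, with its cycles concentric. For
the second, suppose that $\tilde G$ is drawn with fewer than $k$ crossings. Every wall
has an uncrossed cycle $A_j$ with $j\ge2$. The disjoint paths
$u_{i1}u'_{i1}u_{i2}u'_{i2}\dots u_{ij}$ all reach $A_j$ from the side that contains
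$A_{j-1}$. Keep only these paths and a spanning path of $A_j$, and contract the latter
to a point. After removing self-crossings of edges, we have an admissible drawing of
$G$ with fewer than $k$ crossings.
\end{proof}

For the graphs that we consider, 3-connectivity will follow from simplicity.

\begin{lemma}\label{lem:conn}
Let $G$ be a simple $k$-critical graph of minimum degree at least 3. If $G$ embeds in
the projective plane, then $G$ is 3-connected.
\end{lemma}

\begin{proof}
Any two one-sided cycles in the projective plane intersect. Moreover, a nonplanar graph
embedded there has a one-sided cycle avoiding any given vertex $u$. Otherwise some
one-sided closed curve meets the graph at most in $u$, and cutting along it leads to a
plane embedding. The crossing number is additive over blocks, so all blocks of $G$ are
nonplanar. Two blocks would contain disjoint one-sided cycles. Hence $G$ is 2-connected.

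Suppose that $G$ is the edge-disjoint union of $G_1$ and $G_2$, which share just two
vertices $u,v$ and each have a further vertex. Each of $G_1,G_2$ contains a $u$--$v$
path, so $G_2+uv$ and $G_1+uv$ inherit embeddings from $G$. If both were nonplanar, then
$G_1-u$ and $G_2-v$ would contain disjoint one-sided cycles. So assume that $G_1+uv$
is planar.

Take a largest family of edge-disjoint $u$--$v$ paths in $G_1$, say $\lambda$ of them,
with the least total length, and let $G_0$ be their union with $G_2$. We claim that
$\crn(G)\le\crn(G_0)$. In an optimal drawing of $G_0$, choose the path that has the
fewest crossings with $G_2$, and a simple $u$--$v$ arc within it. By Menger's theorem
and planar duality, $G_1$ can be drawn without crossings so that one part lies near
$u$, the other lies near $v$, and $\lambda$ edges follow this arc. This proves the claim,
and so $G=G_0$ by criticality.

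Direct the paths from $u$ to $v$. There is no directed cycle, since the total length is
minimum. Let $y$ be the first vertex of $G_1-\{u,v\}$ in a topological order. Its
indegree equals its outdegree and is therefore at least 2. All edges entering $y$
come from $u$, so $G$ is not simple, a contradiction.
\end{proof}

To increase $k$ we use the \DEF{zip product}. Given disjoint graphs $G_1,G_2$, delete a
vertex of degree 3 from each, and join the two triples of neighbors by a matching. If
$G_1$ and $G_2$ are simple and 3-connected, then so is the product. The next statement
is due to Bokal, Chimani and Lea\~nos \cite{BCL}; see also \cite[Section 2]{BDHLMW}.

\begin{lemma}\label{lem:zip}
For $i=1,2$, let $G_i$ be simple, 3-connected and $k_i$-critical, with $\crn(G_i)=k_i$.
Then a zip product of $G_1$ and $G_2$ is $(k_1+k_2)$-critical and has crossing number
$k_1+k_2$.
\end{lemma}

\medskip

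We now describe the common frame of our two constructions. Until the end of the proof of
Lemma~\ref{lem:pent}, the pair $(k,t)$ is either $(13,6)$ or $(3,3)$.

A \DEF{link} is a connected plane graph $T$ of minimum degree at least 3, drawn in a
rectangle with a vertex $\ell$ on the left side and a nonadjacent vertex $r$ on the
right side. The other vertices are \DEF{inner}. The edges at $\ell$, and those at $r$,
are ordered from top to bottom. The lowest edge at $\ell$ leads to the \DEF{left pole}
and the lowest edge at $r$ to the \DEF{right pole}. We require the edges joining $\ell$
to the left pole to be consecutive in this order, and similarly for $r$.

Let $T_1,\dots,T_m$ be links, where $m$ is odd and indices are taken modulo $m$. Place
them upright in a cyclic row. For each $i$, join $r_i$ to $\ell_{i+1}$ by a \DEF{neck}
of $t$ parallel edges $z_1,\dots,z_t$, which leave $r_i$ from top to bottom and reach
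$\ell_{i+1}$ from bottom to top. Declare all $\ell_i$ and $r_i$ rigid, with the clockwise
orders of this drawing. We call the result a \DEF{necklace}.

Turning a link upside down changes the signs of both its ends, and a neck whose ends
have opposite signs can be drawn without crossings. As $m$ is odd, for each $i$ there is
an admissible drawing ${\cal D}_i$ in which $T_i$ and $T_{i+1}$ are upright and the only
crossings are the $\binom t2$ crossings within the neck between them. Sending this neck
through a crosscap gives an embedding in the projective plane.

The necklace with a single link $T$ is denoted by $T^\circ$, and the edges of its neck
are the \DEF{return edges}. An admissible drawing of $T^\circ$ or $T^\circ-e$ is
\DEF{twisted} if $\ell$ and $r$ have opposite signs. The link $T$ is \DEF{good} if
\begin{itemize}
\item[(G1)] $T$ contains $t$ edge-disjoint $\ell$--$r$ paths;
\item[(G2)] in every twisted drawing of $T^\circ$, at least $k$ crossings involve an edge
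of $T$;
\item[(G3)] $T^\circ$ has a twisted drawing with $k$ crossings, and $T^\circ-e$ has one
with fewer than $k$ crossings for every $e\in E(T)$.
\end{itemize}

If $G$ is a necklace, the $i$-th \DEF{core} of $\tilde G$ consists of the walls of $r_i$
and $\ell_{i+1}$ and the neck between them. A \DEF{thread} in a graph is a path whose
internal vertices have degree 2 in that graph. We write $H^*$ for the graph obtained
from $H$ by suppressing all vertices of degree 2.

\begin{lemma}\label{lem:neck}
Let $G$ be a necklace of $m\ge3$ good links. Then $\crn(\tilde G)=k$, and every
$k$-critical subgraph $H$ of $\tilde G$ has the following properties.
\begin{itemize}
\item[\rm(a)] $H$ contains all edges of all links.
\item[\rm(b)] No thread of $H$ contains two edges of the same neck.
\item[\rm(c)] No thread of $H$ joins the right pole of $T_i$ to the left pole of $T_{i+1}$.
\item[\rm(d)] Parallel edges of $H^*$ can only join inner vertices of links that have
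degree at least 4. If $H^*$ is simple, then it is 3-connected.
\end{itemize}
\end{lemma}

\begin{proof}
Consider an admissible drawing of $G$. Since $m$ is odd, either the ends of some link
have opposite signs, or the ends of some neck have the same sign. By (G1), the rest of
the necklace contains $t$ edge-disjoint paths between these two vertices.

In the first case, choose the paths so that each begins and ends with neck edges of the
same index. Pull them apart at their common internal vertices, which only creates
crossings among the paths themselves. They become the return edges of a twisted drawing,
and (G2) gives $k$ crossings. In the second case, let $P$ be the path that crosses the
fewest edges of the neck, say $j$. By $(\Theta)$, any two neck edges that $P$ does not
cross must cross each other. So there are at least
$tj+\binom{t-j}2\ge\binom t2\ge k$ crossings. Lemma~\ref{lem:wall} now gives
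$\crn(\tilde G)\ge k$.

In a twisted drawing of $T_i^\circ$ or $T_i^\circ-e$, the return edges run side by side
near $r_i$. We can insert the other $m-1$ links there, with alternating signs and
without new crossings. The orders match because $m-1$ is even. Thus (G3) yields
$\crn(\tilde G)=k$ and (a). In particular, no inner vertex of a link is an internal
vertex of a thread.

For (b) and (c) we use the drawing of $H$ given by ${\cal D}_i$. Let $W$ and $W'$ be the
walls of $r_i$ and $\ell_{i+1}$. If a thread contains two edges of the neck between them,
then it has a subpath in one wall that joins some $z_a$ to some $z_b$, where $a<b$. Let
$X$ consist of this subpath and of the part of $H$ that it cuts off in that wall, on the
side of the neck. Only the edges $z_a,\dots,z_b$ can join $X$ to the rest of $H$. Move $X$
to the other end of the neck and turn it upside down. These edges become uncrossed, and
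at most $\binom{t-2}2<k$ crossings remain. This contradiction proves (b).

A thread as in (c) therefore contains exactly one neck edge $z_a$. Let $x$ be the right
pole of $T_i$, and let $X$ be the part of $H\cap W$ on or below the thread. It is joined
to the rest of $H$ only by edges ending at $x$ and by $z_a,\dots,z_t$. So $X$ and its edges
to $x$ are drawn in a disc that has $x$ on its boundary and is left only by these neck
edges. We \DEF{flip $X$ about $x$}, that is, replace the disc by its mirror image. Then
$z_a,\dots,z_t$ need not cross one another. Alternatively, a flip in $W'$ removes the
crossings among $z_1,\dots,z_a$. One of these two sets has at least $(t+1)/2$ members.
Hence $H$ has a drawing with at most $15-6$ crossings if $t=6$, and at most $3-1$ if $t=3$.
This contradiction proves (c).

The graph $H^*$ is $k$-critical, so it is loopless and has minimum degree at least 3.
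Suppose that a vertex $u$ of degree 3 is joined to $v$ by two edges. Delete one of them
and draw the rest with fewer than $k$ crossings. Slide $u$ along the other until it is
close to $v$. The deleted edge can now be restored without crossings, a contradiction.
As the vertices of the walls have degree at most 3, the first part of (d) follows. The
second part is Lemma~\ref{lem:conn}.
\end{proof}

\begin{figure}
\centering
\begin{tikzpicture}[scale=1.02,v/.style={circle,fill,inner sep=1.3pt},font=\small]
\node[v,label=left:{$\ell$}] (l) at (0,1) {};
\node[v,label=right:{$r$}] (r) at (11,1) {};
\node[v,label=below:{$x$}] (x) at (5.5,-1) {};
\node[v,label=above:{$w_1$}] (w1) at (3,2) {};
\node[v,label=above:{$w_2$}] (w2) at (8,2) {};
\node[v,label=below:{$q_1$}] (q1) at (1.6,1) {};
\node[v,label=below:{$p_1$}] (p1) at (2.5,0.8) {};
\node[v,label=left:{$p'_1$}] (pp1) at (3.5,0.8) {};
\node[v,label=below:{$q'_1$}] (qq1) at (4.4,1) {};
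\node[v,label=below:{$q_2$}] (q2) at (6.6,1) {};
\node[v,label=right:{$p_2$}] (p2) at (7.5,0.8) {};
\node[v,label=below:{$p'_2$}] (pp2) at (8.5,0.8) {};
\node[v,label=below:{$q'_2$}] (qq2) at (9.4,1) {};
\draw (l)--node[above]{$g_0$}(w1)--node[above]{$g_1$}(w2)--node[above]{$g_2$}(r);
\draw (l)--(q1) (qq1)--node[above]{$f_1$}(q2) (qq2)--(r);
\draw (w1)--(q1)--(p1)--(w1)--(pp1)--(qq1)--(w1);
\draw (w2)--(q2)--(p2)--(w2)--(pp2)--(qq2)--(w2);
\draw (x)--(p1) (x)--(pp1) (x)--(p2) (x)--(pp2);
\draw[line width=1.8pt] (l) to[bend right=12] node[below]{7} (x);
\draw[line width=1.8pt] (x) to[bend right=12] node[below]{7} (r);
\begin{scope}[yshift=-4.4cm]
\node[v,label=left:{$\ell$}] (L) at (0,1) {};
\node[v,label=right:{$r$}] (R) at (11,1) {};
\node[v,label=below:{$a_1$}] (a1) at (1,0) {};
\node[v,label=left:{$b'_1$}] (B1) at (1.6,1) {};
\node[v,label=above:{$c'_1$}] (C1) at (1.6,2) {};
\node[v,label=above:{$a_2$}] (a2) at (3.25,2) {};
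\node[v,label=right:{$b_2$}] (b2) at (2.65,1) {};
\node[v,label=above left:{$c_2$}] (c2) at (2.65,0) {};
\node[v,label=above right:{$c'_2$}] (C2) at (3.85,0) {};
\node[v,label=above right:{$b'_2$}] (B2) at (3.85,1) {};
\node[v,label=below:{$a_3$}] (a3) at (5.5,0) {};
\node[v] (b3) at (4.9,1) {}; \node[v] (c3) at (4.9,2) {};
\node[v] (C3) at (6.1,2) {}; \node[v] (B3) at (6.1,1) {};
\node[v,label=above:{$a_4$}] (a4) at (7.75,2) {};
\node[v] (b4) at (7.15,1) {}; \node[v] (c4) at (7.15,0) {};
\node[v] (C4) at (8.35,0) {}; \node[v] (B4) at (8.35,1) {};
\node[v,label=below:{$a_5$}] (a5) at (10,0) {};
\node[v] (b5) at (9.4,1) {}; \node[v] (c5) at (9.4,2) {};
\draw (L)--(C1)--(a2)--(c3)--(C3)--(a4)--(c5)--(R);
\draw (a1)--(c2)--(C2)--(a3)--(c4)--(C4)--(a5);
\draw (a1)--(B1)--(C1) (c2)--(b2)--(a2)--(B2)--(C2)
 (c3)--(b3)--(a3)--(B3)--(C3) (c4)--(b4)--(a4)--(B4)--(C4) (c5)--(b5)--(a5);
\draw (B1)--(b2) (B2)--(b3) (B3)--(b4) (B4)--(b5);
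\draw (a1) to[bend right=18] node[below]{$g$} (a5);
\draw[line width=1.8pt] (L)--node[below left]{3}(a1) (a5)--node[below right]{3}(R);
\end{scope}
\end{tikzpicture}
\caption{The links $F_{18}$ (top) and $S_5$ (bottom). Numbers give multiplicities.}
\label{fig:1}
\end{figure}

Our first link has a pole of prescribed degree $d\ge17$; see Figure~\ref{fig:1}. Let
$n=\lceil(d-14)/2\rceil\ge2$. For $1\le i\le n$, take two triangles $w_ip_iq_i$ and
$w_ip'_iq'_i$. Put $w_0=q'_0=\ell$ and $w_{n+1}=q_{n+1}=r$, and add the edges
$g_i=w_iw_{i+1}$ and $f_i=q'_iq_{i+1}$ for $0\le i\le n$. Add a vertex $x$, the
\DEF{spokes} $xp_i$ and $xp'_i$, seven edges $x\ell$ and seven edges $xr$. If $d$ is odd,
delete $p'_n$ and $q'_n$ and add two edges parallel to $g_n$. Call the resulting link
$F_d$. Both its poles are $x$, and $x$ has degree $d$.

\begin{lemma}\label{lem:fan}
The link $F_d$ is good for $(k,t)=(13,6)$.
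\end{lemma}

\begin{proof}
There are seven edge-disjoint paths $\ell xr$, which gives (G1). Let $Y=F_d-x$. Let $U$ be
the path formed by $g_0,\dots,g_n$, and let $L$ be an $\ell$--$r$ path in $Y$ edge-disjoint
from $U$.

To prove (G2), suppose that at most 12 crossings of a twisted drawing involve edges of
$F_d$. Consider the $6\cdot7\cdot2=84$ triples formed by a return edge, one of the seven
paths $\ell xr$, and one of $U,L$. Each triple has a crossing by $(\Theta)$. A crossing of a
return edge with $U$ or $L$ serves 7 triples. Any other crossing serves at most 6, and it
serves none unless it involves $F_d$. Since $84=12\cdot7$, each return edge crosses $U$
once and $L$ once, and no other crossing involves $F_d$.

Fix a return edge $B$. Together with a path $\ell xr$ it forms a simple closed curve
$\Gamma$. The edges of $Y$ at $\ell$ all start on one side of $\Gamma$. Those at $r$ start on
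the other side, since $U$ crosses $\Gamma$ once. So the two edges crossed by $B$ form an
edge-cut of $Y$ separating $\ell$ from $r$. One of them is on $U$, and a cut meets each
triangle in an even number of edges, so neither is an edge of our triangles. It follows
that the cut is $\{g_i,f_i\}$ for some $i$, where $i<n$ if $d$ is odd.

Let $B$ cross $g_i$ at $\alpha$ and $f_i$ at $\beta$. We claim that $\alpha$ is nearer to
$\ell$ along $B$ than $\beta$ is. If $i=0$, this follows from the cyclic order at $\ell$, as
$g_0$ and $f_0$ do not cross. If $i\ge1$, one side of $\Gamma$ contains an arc from $\alpha$ to
$\ell$ along $U$ and a disjoint arc from $\beta$ to $x$ through $q'_i$ and $p'_i$. Their ends
cannot alternate on $\Gamma$, and the claim follows again. The same argument on the other
side of $\Gamma$ shows that $\alpha$ is nearer to $r$ than $\beta$ is. This contradiction
proves (G2).

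For (G3) we work on the sphere. Place $\ell$, $x$, $r$ on the equator, and draw the edges
$x\ell$, the edges $xr$ and the return edges along its three arcs without crossings. Suppose
that in the plane drawing of $F_d$ or $F_d-e$, a curve from $x$ to the top of the rectangle
crosses just two edges, both in $Y$. To \DEF{fold} at these two edges, draw the part of $Y$
on their left, with its spokes, in the northern hemisphere. Draw the mirror image of the
part on their right, with its spokes, in the southern hemisphere. Then lead the two edges
across the six return edges and across each other. This is a twisted drawing with 13
crossings. If the two edges have a common inner end, we can exchange them at that end, and
only 12 crossings remain.

Folding at $\{g_i,f_i\}$ gives the drawing with 13 crossings required in (G3). It also
handles $e\in\{g_i,f_i\}$, since these edges are crossed. If $e$ is an edge of the triangle
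$w_ip'_iq'_i$, we can fold at $g_i$ and one of the edges $w_ip'_i$, $w_iq'_i$, with 12
crossings. If $e=xp'_i$, this triangle is attached only through $w_i$ and $f_i$. We fold at
$\{g_i,f_i\}$ and move the triangle to the other side of $g_i$, which removes the crossing of
$f_i$ and $g_i$. The triangles $w_ip_iq_i$ and the spokes $xp_i$ are treated symmetrically.
If $d$ is odd and $e$ is one of the edges $w_nr$, we fold at the other two.

Next, let $e$ be an edge $x\ell$. Draw the mirror image of $Y-\ell$, with all spokes, in the
southern hemisphere. Lead $g_0$ across the return edges and $f_0$ across the six remaining
edges $x\ell$. They do not cross each other, and they reach $\ell$ from the north in the
correct order. This gives 12 crossings. If $e$ is an edge $xr$ and $d$ is even, use the
symmetric drawing.

Finally, let $e$ be an edge $xr$ and let $d$ be odd. Draw the part of $Y$ to the left of
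$\{g_{n-1},f_{n-1}\}$, with its spokes, in the north. Lead $f_{n-1}$ and $g_{n-1}$ across the six
remaining edges $xr$, with $f_{n-1}$ nearer to $x$. The spoke $xp_n$, the triangle $p_nq_nw_n$
and the three edges $w_nr$ can then be drawn in the south without crossings. Again there are
12 crossings.
\end{proof}

Our second link is a long strip whose poles are adjacent. Let $n\ge3$ be odd. Take cycles
$Z_i=a_ib_ic_ic'_ib'_i$ for $1\le i\le n$, and add the edges $a_ic_{i+1}$, $b'_ib_{i+1}$ and
$c'_ia_{i+1}$ for $1\le i<n$. Contract $b_1c_1$ to a vertex $\ell$ and $b'_nc'_n$ to a vertex
$r$. Give the edges $\ell a_1$ and $a_nr$ multiplicity three, and add the edge $g=a_1a_n$. Drawn
as in Figure~\ref{fig:1}, this is a link $S_n$ with poles $a_1$ and $a_n$.

\begin{lemma}\label{lem:pent}
The link $S_n$ is good for $(k,t)=(3,3)$.
\end{lemma}

\begin{proof}
Let $U$ and $L$ be the upper and lower boundary paths of $S_n-g$. Together with a path
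$\ell a_1a_nr$ they give (G1).

Suppose that at most two crossings of a twisted drawing involve edges of $S_n$. Some return
edge is not crossed by $S_n$. By $(\Theta)$, any two internally disjoint $\ell$--$r$ paths in
$S_n$ then cross. Some copy of $\ell a_1$ is crossed at most by the other copies, and the same
holds for $a_nr$. Keep these two edges, use them in $L$, and delete the other copies. Now $U$
crosses the path $\ell a_1a_nr$, necessarily on $g$, and $U$ also crosses $L$. There are no
further crossings involving $S_n$.

If the crossing of $U$ and $L$ is on an edge $a_ic_{i+1}$ or $c'_ia_{i+1}$, replace that edge in
its path by $a_ib'_ib_{i+1}c_{i+1}$ or $c'_ib'_ib_{i+1}a_{i+1}$, respectively. We get two
internally disjoint paths that do not cross, which is impossible. So the crossing is between
$c_ic'_i$ and $c_jc'_j$ with $i\ne j$. But then the disjoint cycles $Z_i$ and $Z_j$ cross exactly
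once. This contradiction proves (G2).

For (G3), consider a set of edges crossed by a curve from the top of the rectangle to the
bottom. Turning the part on their right upside down gives a twisted drawing in which these
edges cross pairwise and there are no other crossings. Consecutive edges with a common inner
end need not cross. Applied to the four edges of $S_n$ at $\ell$, this gives a drawing with three
crossings, in which each of the four edges is crossed. This handles the edges at $\ell$, and by
symmetry those at $r$. For $e=g$, use $\ell c'_1$, $a_1b'_1$ and $a_1c_2$, which gives two
crossings.

For any other $e$, we twist $S_n-g-e$ with one crossing, leaving the edges $\ell a_1$ and $a_nr$
uncrossed. This suffices, since $g$ can then follow the uppermost edge $a_1\ell$, cross $\ell c'_1$
near $\ell$, and run above the drawing to $a_n$. If $e$ belongs to one of the cuts
\[
\{a_ic_{i+1},\,b'_ib_{i+1},\,c'_ia_{i+1}\}\quad\text{or}\quad
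\{a_ic_{i+1},\,a_ib'_i,\,c_ic'_i\}\qquad(1\le i<n),
\]
we twist at the other two edges of the cut. Up to left--right symmetry, only $e=b'_ic'_i$
remains. Here we twist at $c'_ia_{i+1}$, $b_{i+1}a_{i+1}$ and $c_{i+1}c'_{i+1}$. The first two of
these edges have a common inner end. The crossing of the last two disappears when we flip the
cycle $a_ib'_ib_{i+1}c_{i+1}$ about $a_i$. Only the first and the last edge cross.
\end{proof}

\medskip

We can now prove the theorems announced above.

\begin{theorem}\label{thm:main}
For every $k\ge13$ and all integers $d_1,\dots,d_m\ge17$, there is a simple 3-connected
$k$-crossing-critical graph with crossing number $k$ that has distinct vertices of degrees
$d_1,\dots,d_m$.
\end{theorem}

\begin{proof}
We may extend the list so that $m\ge3$ is odd. First let $k=13$. Apply Lemma~\ref{lem:neck} to
the necklace with $T_i=F_{d_i}$, and let $H$ be a 13-critical subgraph as in that lemma. By (a),
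the poles have degrees $d_1,\dots,d_m$ in $H^*$. By (d), it suffices to show that $H^*$ is simple.

Suppose that two vertices of degree at least 4 are joined by two threads. Such vertices are
poles or vertices $w_j$. Within a link, only $w_j$ and $w_{j+1}$ are adjacent among them, by a
single edge, and these two have no neighbors in a common core because $n\ge2$. So both threads
pass through cores. Only a pole has neighbors in two cores, and no two poles have neighbors in
the same two cores. Hence the threads pass through the same core, say the $i$-th.

The vertices with two edges to this core are the pole $x$ of $T_i$, the pole $x'$ of $T_{i+1}$,
and, if $d_i$ is odd, the vertex $w=w_n$ of $T_i$. By (c), the threads join $w$ to $x$ or to $x'$.
By (b), they avoid the neck in the first case, and each uses one neck edge in the second.

Let $W$ be the wall of $r_i$, and let $e$ be the third edge from $w$ to $W$. Take the drawing of $H$
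given by ${\cal D}_i$ and erase the two threads. What is left of $H\cap W$ is attached only by
edges to $x$, by $e$, and by the remaining neck edges. Flip it about $x$. The remaining neck edges
no longer cross one another, and $e$ can be drawn crossing each of them once. If the threads end at
$x$, restore them next to the path $wp_nx$ without crossings. This gives at most 6 crossings in all.
If they end at $x'$, at most four neck edges remain. Draw both threads from $w$ alongside $e$ across
these edges, and then below the other wall to $x'$. This gives at most $3\cdot4=12$ crossings. Both
cases contradict $\crn(H)=13$.

For $k>13$, take $k-13$ successive zip products with $K_{3,3}$. Vertices of degree 3 are always
available, the other degrees do not change, and Lemma~\ref{lem:zip} applies.
\end{proof}

By the result of \cite{BDHLMW} for $k\le12$, the constant 13 cannot be lowered.

\begin{theorem}\label{thm:band}
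For every $k\ge3$ there are simple 3-connected $k$-crossing-critical graphs of maximum degree 6 with
an arbitrarily large number $N$ of vertices and with bandwidth $\Omega(\sqrt N)$. For $k\le2$, the
3-connected $k$-crossing-critical graphs have bounded bandwidth.
\end{theorem}

\begin{proof}
First let $k=3$. Apply Lemma~\ref{lem:neck} to the necklace of $n$ copies of $S_n$. The inner vertices
of degree at least 4 are the $a_j$, and the poles have degree 6. Within a link, the only edge between
two such vertices is $g$. Only the poles among them have neighbors in a core, and the two poles of a
link have neighbors in different cores. So (c) and (d) show that $H^*$ is simple and 3-connected. The
cores have bounded size, and so $H^*$ has $\Theta(n^2)$ vertices by (a).

Since $H$ is nonplanar, it has a one-sided cycle in the projective embedding obtained from ${\cal D}_i$.
This cycle uses an odd number of edges of the $i$-th neck. Hence $H$ contains a path from $T_i$ to
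$T_{i+1}$ through the $i$-th core, and the right pole of $T_i$ is at bounded distance from the left pole
of $T_{i+1}$. Using the edges $g$, we see that any two poles are at distance $O(n)$. Every vertex is at
distance $O(n)$ from a pole. Thus $H^*$ has diameter $O(n)$ and bandwidth $\Omega(n)$.

For $k>3$, take $k-3$ zip products with $K_{3,3}$. This keeps the maximum degree, and changes the order
and the diameter by amounts bounded in terms of $k$.

The only 3-connected 1-critical graphs are $K_5$ and $K_{3,3}$. Bokal, Oporowski, Richter and Salazar
\cite{BORS} proved that all but finitely many 3-connected 2-critical graphs are cyclic joins of tiles
from a list of 42, in which each vertex lies in just one tile or in two consecutive ones. Listing the
tiles alternately from the two halves of the cycle gives a vertex ordering of bounded bandwidth.
\end{proof}

The last theorem is proved by adapting the method used in \cite{BDHLMW} for $k\le12$.

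\begin{theorem}\label{thm:four}
For $k\le25$, the 4-connected $k$-crossing-critical graphs have bounded maximum degree.
\end{theorem}

\begin{proof}
Let $G$ be 4-connected and $k$-critical, with maximum degree sufficiently large in terms of $k$. We show
that $k\ge26$. We use the following result from \cite[Section 3]{BDHLMW}. In an optimal drawing of a
2-connected $k$-critical graph of sufficiently large maximum degree, there are a path $Q$ on the boundary
of a face, a vertex $v\notin V(Q)$, and any prescribed number of \DEF{rays}. These are internally disjoint
paths from $v$ to distinct vertices of $Q$, otherwise disjoint from $Q$. The disc that is bounded by $Q$ and
the two extreme rays, and contains the other rays, has no crossings. The planarization of the drawing is
2-connected \cite{BDHLMW}, so every edge at an internal vertex of $Q$ lies in this disc. We call the part
of the disc between two rays a \DEF{sector}.

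Suppose that in a sector, after deleting $v$, a single vertex meets all paths between the two bounding rays.
Two such sectors, with a ray between them and another ray beyond them, would give a cut of at most three
vertices in $G$. By Menger's theorem we may therefore restrict attention to rays $P_{-4k},\dots,P_{4k}$ whose
sector contains two disjoint paths from $P_{-4k}-v$ to $P_{4k}-v$ avoiding $v$.

For $1\le j<2k$, reroute $P_{2j}$, keeping its ends and keeping it a ray, as far towards $P_{2j+1}$ as
possible. Let $C_j$ be the cycle bounding the sector between $P_{2j-1}$ and $P_{2j}$. Define $C_{-j}$
symmetrically. Let $e$ be the edge of $P_0$ at $v$, and let $\cal D$ be a drawing of $G-e$ with fewer than $k$
crossings. Some cycle $C^+$ with positive index and some cycle $C^-$ with negative index are uncrossed in
$\cal D$. Let $I^\pm$ be the ray in $C^\pm$ nearer to $P_0$, and let $J^\pm$ be the other one. Let $M$ be formed
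by the edges of the sector between $I^-$ and $I^+$ that are not on these two rays. Let $O$ be formed by the
edges outside the closed sector between $J^-$ and $J^+$, and let $c$ be the number of crossings between edges
of $O$ in $\cal D$.

Consider the bridges of $J^-\cup J^+$ that lie in $O$. Each has at least two attachments. A bridge meeting
$J^+-v$ contains the next ray, for otherwise it would attach only to $J^+$ and allow us to reroute $J^+$ further.
So exactly one bridge meets $J^+-v$, exactly one meets $J^--v$, and there are no others. If these two bridges
are distinct, each lies on one side of its cycle $C^\pm$ in $\cal D$. We can then copy their drawings into thin
strips along $J^+$ and $J^-$, next to the plane drawing of the sector, and get $\crn(G)\le c<k$. Hence $O$ is a
single bridge. In $\cal D$ it lies in the face $\Omega$ of $C^-\cup C^+$ that is incident with both cycles. This
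face is a disc with two corners at $v$.

Let $\rho$ be the maximum number of edge-disjoint paths in $M-v$ from $I^--v$ to $I^+-v$, with no internal
vertices on these rays. Such paths avoid $e$ and lie in $\Omega$. Among the arcs in $\Omega$ from $I^--v$ to
$I^+-v$ in general position with respect to $O$, let $\delta$ be one with the least number $\tau$ of crossings
with $O$. Then $\cal D$ has at least $\rho\tau$ crossings between $M$ and $O$.

Keep only $O\cup C^-\cup C^+$ from $\cal D$, and fill the two discs outside $\Omega$ with the plane drawings of
the sectors bounded by $C^-$ and $C^+$. It remains to add $M$. By planar duality, a curve from $v$ to $Q$ splits
$M$ into two parts and crosses only $\rho$ edges. Draw the parts in thin strips along $I^-$ and $I^+$, and lead
the $\rho$ edges along $\delta$. If $I^-$ and $I^+$ meet in a corner of $\Omega$, these edges need not cross one
another, and $\crn(G)\le c+\rho\tau<k$. So the boundary of $\Omega$ traverses both $I^-$ and $I^+$ away from $v$
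in the same cyclic direction. Letting the $\rho$ edges cross pairwise, we obtain
\begin{equation}\label{eq:1}
k\le c+\rho\tau+\tbinom\rho2 .
\end{equation}
The two disjoint paths found earlier contain disjoint paths in $M-v$ between $I^-$ and $I^+$. By planarity of the
sector, the same one is nearer to $v$ on both rays. Their ends therefore alternate on the boundary of $\Omega$,
and they cross in $\cal D$. Hence
\begin{equation}\label{eq:2}
c+\rho\tau+1\le k-1 .
\end{equation}

There is another way to add $M$. Extend $\delta$ closely along $I^-$ and $I^+$ to $v$. The resulting closed curve
joins the two corners of $\Omega$, so it separates $C^-$ from $C^+$, and it crosses $O$ exactly $\tau$ times. Cut
the drawing along it, replace one side by its mirror image, keeping $v$ common to both sides, and reconnect the
$\tau$ severed pieces with $\binom\tau2$ crossings. Now $I^-\cup I^+$ is a path on the boundary of one face, and $M$
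fits in this face without crossings. Thus
\begin{equation}\label{eq:3}
k\le c+\tbinom\tau2 .
\end{equation}
From (\ref{eq:1}) and (\ref{eq:2}) we get $\binom\rho2\ge2$, so $\rho\ge3$. From (\ref{eq:2}) and (\ref{eq:3}) we then
get $\binom\tau2\ge3\tau+2$, so $\tau\ge8$. Finally, (\ref{eq:2}) gives $k\ge26$.
\end{proof}

The multigraphs of \cite{HK} realize all degrees from 3 upwards, whereas Theorem~\ref{thm:main} starts at 17. We do not
know whether this gap can be closed for $k=13$, but it can be closed for all $k$ beyond an absolute constant. Bokal,
Bra\v{c}i\v{c}, Der\v{n}\'ar and Hlin\v{e}n\'y \cite{BBDH} showed that for some fixed $K$ there are simple 3-connected
$K$-critical graphs with arbitrarily many vertices of each of the degrees $3,\dots,16$. Such a graph is also critical for
its own crossing number, which is at most $\lceil5K/2+16\rceil$ by a theorem of Richter and Thomassen \cite{RT}. Taking a
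zip product with a graph from Theorem~\ref{thm:main}, we see that for $k\ge\lceil5K/2+29\rceil$ that theorem holds for all
$d_1,\dots,d_m\ge3$.

We expect that Theorem~\ref{thm:four} does not extend to all $k$.

\begin{conjecture}
For some $k$, there are simple 4-connected $k$-crossing-critical graphs of arbitrarily large maximum degree.
\end{conjecture}

Any such $k$ is at least 26. Our construction cannot provide these graphs as it stands, since the vertices that survive in
the cores have degree 3.

\begin{thebibliography}{99}

\bibitem{BBDH} D. Bokal, M. Bra\v{c}i\v{c}, M. Der\v{n}\'ar, P. Hlin\v{e}n\'y,
On degree properties of crossing-critical families of graphs,
Electron. J. Combin. 26 (2019); arXiv:1803.10509.

\bibitem{BCL} D. Bokal, M. Chimani, J. Lea\~nos,
Crossing number additivity over edge cuts,
European J. Combin. 34 (2013), 1010--1018.

\bibitem{BDHLMW} D. Bokal, Z. Dvo\v{r}\'ak, P. Hlin\v{e}n\'y, J. Lea\~nos, B. Mohar, T. Wiedera,
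Bounded degree conjecture holds precisely for $c$-crossing-critical graphs with $c\le12$,
Combinatorica 42 (2022), 701--728; arXiv:1903.05363.

\bibitem{BORS} D. Bokal, B. Oporowski, R. B. Richter, G. Salazar,
Characterizing 2-crossing-critical graphs,
Adv. in Appl. Math. 74 (2016), 23--208.

\bibitem{DM} Z. Dvo\v{r}\'ak, B. Mohar,
Crossing-critical graphs with large maximum degree,
J. Combin. Theory Ser. B 100 (2010), 413--417.

\bibitem{Hl} P. Hlin\v{e}n\'y,
Crossing-number critical graphs have bounded path-width,
J. Combin. Theory Ser. B 88 (2003), 347--367.

\bibitem{HK} P. Hlin\v{e}n\'y, M. Korbela,
On 13-crossing-critical graphs with arbitrarily large degrees,
arXiv:2105.01104.

\bibitem{Ko} M. Kochol,
Construction of crossing-critical graphs,
Discrete Math. 66 (1987), 311--313.

\bibitem{Bled} B. Mohar, R. J. Nowakowski, D. B. West,
Research problems from the 5th Slovenian Conference (Bled, 2003),
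Discrete Math. 307 (2007), 650--658.

\bibitem{PSS} M. J. Pelsmajer, M. Schaefer, D. \v{S}tefankovi\v{c},
Crossing numbers of graphs with rotation systems,
Algorithmica 60 (2011), 679--702.

\bibitem{PR} B. Pinontoan, R. B. Richter,
Crossing numbers of sequences of graphs II: planar tiles,
J. Graph Theory 42 (2003), 332--341.

\bibitem{RT} R. B. Richter, C. Thomassen,
Minimal graphs with crossing number at least $k$,
J. Combin. Theory Ser. B 58 (1993), 217--224.

\end{thebibliography}

\end{document}
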